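\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bB}{\mathbf{B}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of fronts for the Allen--Cahn relaxation model]
{An elementary proof of the stability of traveling waves for the
Allen--Cahn model with relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bistable reaction-diffusion equation with a flux of Maxwell--Cattaneo type
is considered. Lattanzio, Mascia, Plaza and Simeoni proved that its traveling
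fronts are exponentially stable in $H^1$, up to translation.
A short, self-contained proof of their theorem is given, which uses no spectral
theory. Two energy identities show that the time derivative of a linearized
perturbation is square integrable in time. It follows that the nonlinear flow
halves the distance to the family of fronts in a bounded time.
The only condition needed on the relaxation time is positivity of the damping
coefficient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sect:intro}

This paper concerns a density $u$ that is produced by a reaction with two stable
states, and whose flux $v$ adjusts to the gradient $u_x$ with a relaxation time
$\tau\geq 0$. On the real line, the two unknowns obey the
\emph{Allen--Cahn model with relaxation}
\begin{equation}\label{model}
	u_t=v_x+f(u),\qquad \tau v_t=u_x-v .
\end{equation}
The reaction $f$ is \emph{bistable}: there is $\alpha\in(0,1)$ such that
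\begin{equation}\label{bistable}
	\begin{aligned}
	&f(0)=f(\alpha)=f(1)=0, &\quad& f'(0)<0,\quad f'(1)<0,\quad f'(\alpha)>0,\\
	&f>0\ \text{ in }(-\infty,0)\cup(\alpha,1), &\quad&
	 f<0\ \text{ in }(0,\alpha)\cup(1,+\infty).
	\end{aligned}
\end{equation}
Elimination of the flux leads to the damped wave equation
\begin{equation}\label{onefield}
	\tau u_{tt}+(1-\tau f'(u))u_t=u_{xx}+f(u),
\end{equation}
which is the usual Allen--Cahn equation when $\tau=0$.
By a \emph{front} we mean a $C^1$ solution of \eqref{model} of the form
\begin{equation*}
	(u,v)(x,t)=(U,V)(x-ct),\qquad (U,V)(-\infty)=(0,0),\quad (U,V)(+\infty)=(1,0).
\end{equation*}

Lattanzio, Mascia, Plaza and Simeoni \cite{LMPS16} constructed such fronts for
$\tau<\tau_m:=1/\sup_{[0,1]}|f'|$. Their main result,
\cite[Theorem 1.2]{LMPS16}, asserts that the fronts are nonlinearly stable for
$\tau\in[0,\tau_m)$. It is contained in the following statement.

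\begin{theorem}\label{thm:main}
Let $f\in C^3(\R)$ satisfy \eqref{bistable}, and let $\tau\geq0$ satisfy
\begin{equation}\label{damping}
	\tau f'(u)<1\qquad\text{for all }u\in[0,1].
\end{equation}
For every front $(U,V)$, with speed $c$, there are $\varepsilon,C,\theta>0$ with
the following property. If $(u_0,v_0)-(U,V)\in H^1(\R;\R^2)$ and
\begin{equation*}
	\eta:=|(u_0,v_0)-(U,V)|_{H^1}<\varepsilon,
\end{equation*}
then the solution of \eqref{model} with initial value $(u_0,v_0)$ is global, and
there is $\delta\in\R$ such that $|\delta|\leq C\eta$ and
\begin{equation*}
	|(u,v)(\cdot,t)-(U,V)(\cdot-ct+\delta)|_{H^1}\leq C\eta\,e^{-\theta t},
	\qquad t\geq0 .
\end{equation*}
\end{theorem}

When $\tau=0$ the second equation of \eqref{model} is the constraint $v=u_x$,
and the data are understood to satisfy it.
Condition \eqref{damping} is weaker than $\tau<\tau_m$. For instance, if
$f(u)=u(1-u)(u-\frac12)$, it reads $\tau<4$, while $\tau_m=2$.

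The proof in \cite{LMPS16} begins with spectral stability, which is obtained from
the convergence of Evans functions as $\tau\to0^+$, a continuation in $\tau$, and
resolvent bounds at high frequency. The Gearhart--Pr\"uss theorem and the implicit
function argument of Sattinger \cite{Satt76} then complete it.
The same authors later gave another proof of the spectral part, by energy
estimates on eigenfunctions and for a general positive damping \cite{LMPS18}.
The passage from spectral to nonlinear stability can also be made with the general
theory of Rottmann-Matthes \cite{Rot11,Rot12}, based on uniform resolvent
estimates and the Laplace transform. The shortest earlier route that we know
combines these last works. It still requires one to locate the essential and the
point spectrum, to prove that the zero eigenvalue is simple, and to turn this
information into decay in time.

None of these steps is needed here. Let $\cL$ be the linearization at the front.
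We prove the two inequalities
\begin{equation}\label{twoineq}
	\int_0^\infty|\cL e^{t\cL}\bw|_{L^2}^2\,dt\leq C|\bw|_{H^1}^2,
	\qquad
	\inf_{\sigma\in\R}|\bw-\sigma(U',V')|_{H^1}\leq C|\cL\bw|_{L^2}.
\end{equation}
The first follows from two energy identities and Duhamel's formula, and the second
from a Wronskian. Together they show that in every long time interval the
linearized solution comes close to a multiple of $(U',V')$, that is, to an
infinitesimal translation. On an interval of fixed length the nonlinear terms are
negligible, and the theorem follows by iteration.
We use no result of \cite{LMPS16,LMPS18}, only textbook facts on ordinary
differential equations and on the Cauchy problem.

The individual devices have a history. Exponentially weighted energies were used
for parabolic fronts by Fife and McLeod \cite{FM77}, and for equations with
constant damping by Gallay and Raugel \cite{GR97} and Gallay and Joly \cite{GJ09}.
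Our weight is the one that symmetrizes the stationary linearized equation in
\cite{LMPS16}, and Lemma \ref{lem:local} below can be seen as a time-dependent
counterpart of the eigenfunction estimates of \cite{LMPS18}.
The idea of subtracting an exponentially decaying part of the solution, so that
the weighted energy of the rest is finite, appears in \cite{GJ09}. We implement it
with the splitting of a generator into a dissipative and a localized part, as in
Gualdani, Mischler and Mouhot \cite{GMM17}.
Deducing exponential decay from square integrability in time is the idea of
Datko's theorem \cite{Dat70}, and iterations that update the phase at discrete
times are classical (cf.\ \cite{Eva72,Che97}).
Our contribution is the reduction of the theorem to \eqref{twoineq}, together with
the direct proof of these inequalities.

\medskip
\noindent\textbf{Plan of the paper.}
Section \ref{sect:fronts} derives the few properties of the front that are needed.
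Section \ref{sect:linear} proves \eqref{twoineq}, and Section \ref{sect:nonlinear}
carries out the iteration. From Section \ref{sect:linear} on we take $\tau>0$.
The adjustments for $\tau=0$ are given in Subsection \ref{sect:parabolic}.

\medskip
\noindent\textbf{Notations.}
All functions are real valued, and integrals without limits are taken over
$x\in\R$. We write $\Phi=(U,V)$ and $\Phi_\delta=\Phi(\cdot+\delta)$, and
$\bw=(u,v)$ for a perturbation. Constants denoted by $C$ depend only on $f$,
$\tau$ and the front.

\section{Properties of the fronts}\label{sect:fronts}

The change of unknowns $(u,v)(x,t)\mapsto(1-u,v)(-x,t)$ replaces $f(u)$ by
$-f(1-u)$ and $c$ by $-c$. It preserves the hypotheses and the conclusion of
Theorem \ref{thm:main}. Hence we assume throughout that $c\leq0$, and we set
\begin{equation*}
	m:=1-c^2\tau,\qquad a(x):=f'(U(x)),\qquad g(x):=1-\tau a(x).
\end{equation*}
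The profile solves $cU'+V'+f(U)=0$ and $U'+c\tau V'=V$. Therefore
\begin{equation}\label{profile}
	mU'=c\tau f(U)+V,\qquad mV'=-f(U)-cV,
\end{equation}
and
\begin{equation}\label{profile2}
	mU''+cgU'+f(U)=0,
\end{equation}
where the first term of \eqref{profile2} is absent if $m=0$.

\begin{proposition}\label{prop:front}
We have $m>0$, $\inf g>0$, $U'>0$ and $\Phi'\in H^2$.
\end{proposition}

\begin{proof}
1. As in \cite{LMPS16}, consider $h:=\frac m2(U')^2+F(U)$, where
$F(u):=\int_0^uf$. By \eqref{profile} and \eqref{profile2},
\begin{equation*}
	h(-\infty)=0,\qquad h'=-cg\,(U')^2 .
\end{equation*}
Choose $\gamma\in(0,\alpha)$ with $f'<0$ in $[-\gamma,\gamma]$, and let $x_1$ be
the first point where $|U|=\gamma$. Since $g>0$ in $(-\infty,x_1]$, we have
$h(x_1)\geq0$. But $F(\pm\gamma)<0$, so $m>0$.

2. By \eqref{profile2}, $U''$ has the sign of $-f(U)$ at each critical point of
$U$. Thus $U$ has no maximum above $1$ and no minimum below $0$, so
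$0\leq U\leq1$. If $U$ took the value $0$ or $1$, it would be constant, by
uniqueness for \eqref{profile2}. Hence $0<U<1$. Now \eqref{damping} gives
$\inf g>0$, and so $h\geq0$ in all of $\R$.

3. If $U'(x_0)=0$, then $F(U(x_0))=h(x_0)\geq0$. This forces
$U(x_0)\in(\alpha,1)$, whence $U''(x_0)<0$. So every critical point is a strict
local maximum. Since $U(x_0)<U(+\infty)$, such a point would be followed by a
local minimum, which is impossible. Therefore $U'>0$.

4. Differentiating \eqref{profile} gives
\begin{equation}\label{defB}
	\Phi''=\bB\Phi',\qquad
	\bB(x):=\frac1m\begin{pmatrix}c\tau a&1\\-a&-c\end{pmatrix}.
\end{equation}
Since $\det\bB=a/m$ is negative at $\pm\infty$, both end states are saddles of
\eqref{profile}. Hence $\Phi$ approaches them exponentially fast.
By \eqref{profile} and \eqref{defB}, the functions $\Phi'$, $\Phi''$ and $\Phi'''$
decay exponentially.
\end{proof}

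In particular $a$ is bounded together with its first two derivatives.
The weight used in the next section is
\begin{equation}\label{weight}
	\omega(x):=\exp\Bigl(\frac cm\int_0^xg(y)\,dy\Bigr).
\end{equation}
It satisfies $\omega'=-(\tr\bB)\,\omega$, and $\omega\leq1$ in $[0,+\infty)$.

\section{Linearization and energy estimates}\label{sect:linear}

\subsection{The linearized semigroup}
Let $\tau>0$, and let $x$ now denote the moving coordinate $x-ct$, so that the
front is stationary. The linearization of \eqref{model} at $\Phi$ is
\begin{equation}\label{linear}
	\bw_t=\cL\bw,\qquad
	\cL\bw:=\begin{pmatrix}cu_x+v_x+au\\ cv_x+\tau^{-1}(u_x-v)\end{pmatrix}.
\end{equation}
We give $L^2(\R;\R^2)$ the equivalent norm $\|\bw\|^2:=\int(u^2+\tau v^2)$, with
scalar product $\langle\cdot,\cdot\rangle$.
Solving for $\bw_x$ in the definition of $\cL\bw=:(r_1,r_2)$, we find
\begin{equation}\label{ode}
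	\bw_x=\bB\bw+\bs,\qquad
	\bs:=\frac1m\begin{pmatrix}\tau r_2-c\tau r_1\\ r_1-c\tau r_2\end{pmatrix},
	\qquad |\bs|_{L^2}\leq C\|\cL\bw\| .
\end{equation}
Consequently $\cL\Phi'=0$, and
\begin{equation}\label{graph}
	C^{-1}|\bw|_{H^1}\leq\|\bw\|+\|\cL\bw\|\leq C|\bw|_{H^1}.
\end{equation}

In the variables $u\pm\sqrt\tau\,v$, the operator $\cL$ consists of the two
transport operators $(c\pm1/\sqrt\tau)\partial_x$, whose speeds are nonzero,
coupled by multiplication by a bounded matrix. Hence $\cL$, with domain $H^1$,
generates a $C_0$-semigroup $\cS(t)$ on $L^2$, and supports propagate at finite
speed. By \eqref{graph}, $\cS(t)$ is also a $C_0$-semigroup on $H^1$.
Data in $C_c^\infty$ belong to the domain $H^2$ of $\cL^2$, so they give solutions
in $C_tH^2\cap C^1_tH^1\cap C^2_tL^2$.

The operator $\cL$ is dissipative away from the transition layer.
To express this, fix $\kappa>0$ with $\kappa\tau\leq1$ and
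$\kappa<\min\{|f'(0)|,|f'(1)|\}$. Then choose a nonnegative $k\in C_c^\infty(\R)$
with $a\leq k-\kappa$, and a bounded open interval $I$ containing $0$ and the
support of $k$. Integration by parts gives the first energy identity,
\begin{equation}\label{energy1}
	\langle\cL\bw,\bw\rangle=\int(au^2-v^2)\leq-\kappa\|\bw\|^2+\int ku^2,
	\qquad\bw\in H^1 .
\end{equation}

\subsection{Square integrability of the time derivative}
We begin with localized data, for which a weighted energy is available.

\begin{lemma}\label{lem:local}
If $\bw_0\in H^1$ has compact support in $I$, then
\begin{equation}\label{L2time}
	\int_0^\infty\|\cL\cS(t)\bw_0\|^2\,dt\leq C|\bw_0|_{H^1}^2 .
\end{equation}
\end{lemma}

\begin{proof}
By density we may assume $\bw_0\in C_c^\infty(I;\R^2)$.
Put $\bw=(u,v):=\cS(t)\bw_0$.

1. With $D:=\partial_t-c\,\partial_x$, system \eqref{linear} reads $v_x=Du-au$
and $(\tau D+1)v=u_x$. Hence $(\tau D+1)(Du-au)=u_{xx}$, which expands to
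\begin{equation}\label{wave}
	\tau u_{tt}-2c\tau u_{xt}+gu_t=\omega^{-1}(m\omega u_x)_x+bu,
	\qquad b:=a+cg' .
\end{equation}
Multiply by $2\omega u_t$ and integrate. The mixed term contributes
\begin{equation*}
	-2c\tau\int\omega\,(u_t^2)_x=2c\tau\int\omega'u_t^2
	=\frac{2c^2\tau}{m}\int g\omega u_t^2 .
\end{equation*}
Since $1+c^2\tau/m=1/m$, we obtain the second energy identity,
\begin{equation}\label{energy2}
	\frac{dE}{dt}=-\frac2m\int g\omega u_t^2,\qquad
	E:=\int\omega\bigl(\tau u_t^2+mu_x^2-bu^2\bigr).
\end{equation}

2. The positive function $U'$ is a stationary solution of \eqref{wave}.
Therefore $p:=U''/U'$ satisfies $(m\omega p)'+m\omega p^2=-b\omega$.
Expanding the square below and integrating its cross term by parts gives Jacobi's
identity
\begin{equation}\label{jacobi}
	\int m\omega\,(u_x-pu)^2=\int\omega\,(mu_x^2-bu^2).
\end{equation}
Thus $E\geq0$. Moreover $E(0)\leq C|\bw_0|_{H^1}^2$, because $\omega$ is bounded
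on $I$, and $k\leq Cg\omega$, because $k$ has compact support.
So \eqref{energy2} implies
\begin{equation*}
	\int_0^\infty\!\!\int ku_t^2\,dx\,dt\leq C|\bw_0|_{H^1}^2 .
\end{equation*}

3. The function $\bw_t=\cL\bw$ also solves \eqref{linear}. By \eqref{energy1},
\begin{equation*}
	\frac12\frac d{dt}\|\bw_t\|^2+\kappa\|\bw_t\|^2\leq\int ku_t^2 .
\end{equation*}
Integration in time gives \eqref{L2time}.
\end{proof}

For general data $E$ may be infinite. However, up to an exponentially decaying
term, every solution is a superposition of solutions with localized data.

\begin{proposition}\label{prop:L2time}
Estimate \eqref{L2time} holds for every $\bw_0\in H^1$.
\end{proposition}

\begin{proof}
Let $\cK\bw:=(ku,0)$. This operator is bounded on $L^2$ and on $H^1$, so
$\cL-\cK$ generates a semigroup $\cS_0(t)$, and \eqref{graph} holds for $\cL-\cK$
as well. By \eqref{energy1}, $\|\cS_0(t)\bw_0\|\leq e^{-\kappa t}\|\bw_0\|$.
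Applying this bound also to $(\cL-\cK)\bw_0$, we get
\begin{equation*}
	|\cS_0(t)\bw_0|_{H^1}\leq Ce^{-\kappa t}|\bw_0|_{H^1}.
\end{equation*}
Duhamel's formula holds in $H^1$, and applying $\cL$ to it gives
\begin{equation*}
	\cL\cS(t)\bw_0=\cL\cS_0(t)\bw_0+\int_0^t\cL\cS(t-s)\,\cK\cS_0(s)\bw_0\,ds .
\end{equation*}
Each function $\cK\cS_0(s)\bw_0$ has compact support in $I$.
By Minkowski's inequality and Lemma \ref{lem:local},
\begin{align*}
	\Bigl(\int_0^\infty\|\cL\cS(t)\bw_0\|^2dt\Bigr)^{1/2}
	&\leq C|\bw_0|_{H^1}+C\int_0^\infty|\cK\cS_0(s)\bw_0|_{H^1}\,ds\\
	&\leq C|\bw_0|_{H^1}.\qedhere
\end{align*}
\end{proof}

\subsection{Distance to the translation mode}
For $\bw=(u,v)\in H^1$ define
\begin{equation*}
	\sigma(\bw):=u(0)/U'(0),\qquad \cP\bw:=\bw-\sigma(\bw)\Phi' .
\end{equation*}

\begin{lemma}\label{lem:distance}
For every $\bw\in H^1$ we have $|\cP\bw|_{H^1}\leq C\|\cL\bw\|$.
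\end{lemma}

\begin{proof}
Since $\cL\Phi'=0$, we may replace $\bw$ by $\cP\bw$ and assume $u(0)=0$.
By \eqref{defB} and \eqref{ode}, the Wronskian $J:=\det(\Phi',\bw)$ satisfies
$J'=(\tr\bB)J+\det(\Phi',\bs)$, that is,
\begin{equation*}
	(\omega J)'=\omega\det(\Phi',\bs).
\end{equation*}
Integrate over $[0,+\infty)$, where $\omega\leq1$, and use $J(+\infty)=0$.
This gives
\begin{equation*}
	U'(0)\,|v(0)|=|J(0)|\leq|\Phi'|_{L^2}|\bs|_{L^2}\leq C\|\cL\bw\| .
\end{equation*}
Gronwall's inequality applied to \eqref{ode} now yields
$\sup_I|\bw|\leq C\|\cL\bw\|$. Therefore, by \eqref{energy1},
\begin{equation*}
	\kappa\|\bw\|^2\leq\|\cL\bw\|\,\|\bw\|+C\|\cL\bw\|^2 .
\end{equation*}
Hence $\|\bw\|\leq C\|\cL\bw\|$, and \eqref{graph} concludes the proof.
\end{proof}

\begin{corollary}\label{cor:quarter}
There is $T>0$ such that, for every $\bw_0\in H^1$, some $t_*\in[T,2T]$ satisfies
$|\cP\cS(t_*)\bw_0|_{H^1}\leq\frac14|\bw_0|_{H^1}$.
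\end{corollary}

\begin{proof}
By Proposition \ref{prop:L2time} and Lemma \ref{lem:distance}, there is $C_0>0$
with
\begin{equation*}
	\int_0^\infty|\cP\cS(t)\bw_0|_{H^1}^2\,dt\leq C_0|\bw_0|_{H^1}^2 .
\end{equation*}
Take $T:=16C_0$, and let $t_*$ minimize the continuous integrand over $[T,2T]$.
\end{proof}

\section{Contraction and nonlinear stability}\label{sect:nonlinear}

\subsection{Halving the distance}
Let $W=\Phi+\bw$ be a solution of \eqref{model}, written in the moving frame.
The perturbation solves
\begin{equation}\label{nonlinear}
	\bw_t=\cL\bw+\cN(\bw),\qquad
	\cN(\bw):=\bigl(f(U+u)-f(U)-f'(U)u,\;0\bigr).
\end{equation}
Put $\Gamma(z):=f'(U+z)-f'(U)$, so that
\begin{equation*}
	\Gamma(z)_x=\bigl(f''(U+z)-f''(U)\bigr)U'+f''(U+z)z_x .
\end{equation*}
The map $\Gamma$ sends bounded sets of $H^1$ to bounded sets of $H^1$, and
$\Gamma(z)\to0$ in $H^1$ as $z\to0$ in $H^1$.
The first component of $\cN(\bw)-\cN(\tilde\bw)$ equals
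\begin{equation*}
	(u-\tilde u)\int_0^1\Gamma\bigl(\tilde u+s(u-\tilde u)\bigr)\,ds .
\end{equation*}
Since $H^1$ is an algebra, $\cN$ is Lipschitz on bounded sets of $H^1$, and
\begin{equation}\label{small}
	|\cN(\bw)|_{H^1}=o(|\bw|_{H^1})\qquad\text{as }|\bw|_{H^1}\to0 .
\end{equation}
We recall the standard existence theorem \cite[Theorem 6.1.4]{Paz83}: a
semilinear equation with a $C_0$-semigroup and a nonlinearity that is Lipschitz on
bounded sets has a unique maximal mild solution, which can cease to exist only if
its norm becomes unbounded. We apply it to \eqref{nonlinear} in $H^1$.
Finally, Taylor's formula and $\Phi'\in H^2$ give
\begin{equation}\label{shift}
	|\Phi_\delta-\Phi|_{H^1}\leq C|\delta|,\qquad
	|\Phi_\delta-\Phi-\delta\Phi'|_{H^1}\leq C\delta^2 .
\end{equation}

\begin{lemma}\label{lem:half}
Let $T$ be as in Corollary \ref{cor:quarter}. There are $\varepsilon,M>0$ such
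that, if $\eta:=|W(0)-\Phi|_{H^1}<\varepsilon$, then:\par
{\rm (a)} $W$ exists on $[0,2T]$, and $|W(t)-\Phi|_{H^1}\leq M\eta$ there;\par
{\rm (b)} $|W(t_*)-\Phi_\sigma|_{H^1}\leq\eta/2$ for some $t_*\in[T,2T]$ and some
$|\sigma|\leq M\eta$.
\end{lemma}

\begin{proof}
We may assume $\eta>0$. Put $\bw_0:=W(0)-\Phi$, and let $M_0\geq1$ bound the norm
of $\cS(t)$ on $H^1$ for $t\in[0,2T]$. As long as $t\leq2T$ and
$|\bw|_{H^1}\leq2M_0\eta$ on $[0,t]$, Duhamel's formula and \eqref{small} give
\begin{equation}\label{close}
	|\bw(t)-\cS(t)\bw_0|_{H^1}\leq M_0\int_0^t|\cN(\bw(s))|_{H^1}\,ds\leq\eta/8,
\end{equation}
provided $\varepsilon$ is small. Then $|\bw(t)|_{H^1}<2M_0\eta$.
By continuity, the solution exists and satisfies both bounds on all of $[0,2T]$.
This proves (a).

Take $t_*$ from Corollary \ref{cor:quarter}, and let
$\sigma:=\sigma(\cS(t_*)\bw_0)$, so that $|\sigma|\leq CM_0\eta$. Then
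\begin{equation*}
	W(t_*)-\Phi_\sigma=\bigl(\bw(t_*)-\cS(t_*)\bw_0\bigr)+\cP\cS(t_*)\bw_0
	-\bigl(\Phi_\sigma-\Phi-\sigma\Phi'\bigr).
\end{equation*}
By \eqref{close}, Corollary \ref{cor:quarter} and \eqref{shift}, the three terms
have norms at most $\eta/8$, $\eta/4$ and $C\eta^2$.
This proves (b) for small $\varepsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} for $\tau>0$}
By translation invariance, Lemma \ref{lem:half} holds with the same constants
around every $\Phi_\delta$ and from every initial time.
Starting from $t_0=\delta_0=0$, it produces inductively times $t_n$ and shifts
$\delta_n$ such that
\begin{gather*}
	T\leq t_{n+1}-t_n\leq2T,\qquad |\delta_{n+1}-\delta_n|\leq M2^{-n}\eta,\qquad
	|W(t_n)-\Phi_{\delta_n}|_{H^1}\leq2^{-n}\eta,\\
	|W(t)-\Phi_{\delta_n}|_{H^1}\leq M2^{-n}\eta\qquad\text{for }t\in[t_n,t_{n+1}].
\end{gather*}
Since $t_n\geq nT$, the solution is global. The shifts converge to some $\delta$,
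with $|\delta-\delta_n|\leq2M2^{-n}\eta$. In particular $|\delta|\leq2M\eta$.
If $t\in[t_n,t_{n+1}]$, then $t\leq2T(n+1)$, and \eqref{shift} gives
\begin{equation*}
	|W(t)-\Phi_\delta|_{H^1}\leq C2^{-n}\eta\leq2C\eta\,e^{-\theta t},
	\qquad\theta:=\frac{\log2}{2T}.
\end{equation*}
In the original frame, this is the assertion of the theorem.\qed

\subsection{Proof of Theorem \ref{thm:main} for $\tau=0$}\label{sect:parabolic}
Now $m=g=1$, $b=a$ and $\omega=e^{cx}$. Perturbations have the form
$\bw=(u,u_x)$, and we identify $\bw$ with $u$. Thus $\|\bw\|=|u|_{L^2}$, while
$|\bw|_{H^1}$ is equivalent to $|u|_{H^2}$. The operators are
\begin{equation*}
	\cL u=u_{xx}+cu_x+au,\qquad \cK u=ku,\qquad \cN(u)=f(U+u)-f(U)-f'(U)u .
\end{equation*}
With domain $H^2$, the operator $\cL$ generates a $C_0$-semigroup on $L^2$ and
satisfies \eqref{graph}. Relation \eqref{ode} holds with $\bs=(0,\cL u)$, and
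\eqref{energy1} and \eqref{wave} hold as written.
The preceding proof therefore applies once two points have been checked.

1. Lemma \ref{lem:local} used finite propagation speed to integrate by parts
against $\omega$. Instead, let $\rho:=1+e^{cx/2}$.
The function $\beta:=\rho'/\rho$ is bounded with all its derivatives, so
\begin{equation*}
	\rho\cL\rho^{-1}=(\partial_x-\beta)^2+c(\partial_x-\beta)+a
\end{equation*}
also generates a $C_0$-semigroup on $L^2$, with domain $H^2$.
If $u_0\in C_c^\infty$, then $\rho u_0$ lies in the domain of the square of this
operator, so its orbit $z$ belongs to $C^1_tH^2$.
The function $z/\rho\in C^1_tH^2$ solves $u_t=\cL u$ with initial value $u_0$,
and hence equals $u$. Thus $\sqrt\omega\,u\in C^1_tH^2$, which justifies
\eqref{energy2}. Next, take $\chi\in C_c^\infty$ equal to $1$ near $0$.
Applying \eqref{jacobi} to $\chi(x/n)u$ and letting $n\to\infty$ gives $E\geq0$.

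2. The properties of $\Gamma$, and hence of $\cN$, are now needed in the algebra
$H^2$. They follow from $f\in C^3$ and the formula
\begin{align*}
	\Gamma(z)_{xx}={}&\bigl(f'''(U+z)-f'''(U)\bigr)(U')^2
		+\bigl(f''(U+z)-f''(U)\bigr)U''\\
	&+f'''(U+z)(2U'+z_x)z_x+f''(U+z)z_{xx}.
\end{align*}
Indeed, $f''$ and $f'''$ are uniformly continuous on bounded sets, and $(U')^2$
and $U''$ belong to $L^2$. So the right-hand side is bounded in $L^2$ for $z$ in a
bounded set of $H^2$, and tends to zero in $L^2$ as $z\to0$ in $H^2$.
This completes the proof of Theorem \ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{Che97}
X. Chen, \emph{Existence, uniqueness, and asymptotic stability of traveling waves
in nonlocal evolution equations}, Adv. Differential Equations \textbf{2} (1997),
125--160.

\bibitem{Dat70}
R. Datko, \emph{Extending a theorem of A. M. Liapunov to Hilbert space},
J. Math. Anal. Appl. \textbf{32} (1970), 610--616.

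\bibitem{Eva72}
J. W. Evans, \emph{Nerve axon equations. I. Linear approximations},
Indiana Univ. Math. J. \textbf{21} (1972), 877--885.

\bibitem{FM77}
P. C. Fife and J. B. McLeod, \emph{The approach of solutions of nonlinear
diffusion equations to travelling front solutions}, Arch. Ration. Mech. Anal.
\textbf{65} (1977), 335--361.

\bibitem{GJ09}
Th. Gallay and R. Joly, \emph{Global stability of travelling fronts for a damped
wave equation with bistable nonlinearity}, Ann. Sci. \'Ec. Norm. Sup\'er. (4)
\textbf{42} (2009), 103--140.

\bibitem{GR97}
Th. Gallay and G. Raugel, \emph{Stability of travelling waves for a damped
hyperbolic equation}, Z. Angew. Math. Phys. \textbf{48} (1997), 451--479.

\bibitem{GMM17}
M. P. Gualdani, S. Mischler and C. Mouhot, \emph{Factorization of non-symmetric
operators and exponential $H$-theorem}, M\'em. Soc. Math. Fr. \textbf{153} (2017);
arXiv:1006.5523.

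\bibitem{LMPS16}
C. Lattanzio, C. Mascia, R. G. Plaza and C. Simeoni, \emph{Analytical and
numerical investigation of traveling waves for the Allen--Cahn model with
relaxation}, Math. Models Methods Appl. Sci. \textbf{26} (2016), 931--985;
arXiv:1410.1659.

\bibitem{LMPS18}
C. Lattanzio, C. Mascia, R. G. Plaza and C. Simeoni, \emph{Spectral stability of
traveling fronts for nonlinear hyperbolic equations of bistable type},
arXiv:1802.08750 (2018).

\bibitem{Paz83}
A. Pazy, \emph{Semigroups of Linear Operators and Applications to Partial
Differential Equations}, Springer, New York, 1983.

\bibitem{Rot11}
J. Rottmann-Matthes, \emph{Linear stability of traveling waves in first-order
hyperbolic PDEs}, J. Dynam. Differential Equations \textbf{23} (2011), 365--393.

\bibitem{Rot12}
J. Rottmann-Matthes, \emph{Stability and freezing of nonlinear waves in first
order hyperbolic PDEs}, J. Dynam. Differential Equations \textbf{24} (2012),
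341--367.

\bibitem{Satt76}
D. H. Sattinger, \emph{On the stability of waves of nonlinear parabolic systems},
Adv. Math. \textbf{22} (1976), 312--355.

\end{thebibliography}

\end{document}
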